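\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Fill}{\operatorname{Fill}}

\title[Closed geodesics on generic compact orbifolds]{Closed geodesics on generic compact orbifolds \\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact Riemannian orbifold of positive dimension has a nonconstant closed geodesic after a conformal change that is arbitrarily small in $W^{2,p}$, for any $p<\infty$. The metrics with such a geodesic contain an open and dense set in the $C^{1,\alpha}$ topology for every $\alpha<1$. The same holds in the $C^\infty$ topology, unless the orbifold fundamental group is an infinite group of finite exponent with a polynomially bounded Dehn function.
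\end{abstract}

\maketitle

\section{Introduction}

Lyusternik and Fet proved that a closed Riemannian manifold always carries a closed geodesic \cite{LF51}. Here and below closed geodesics are nonconstant, metrics are smooth, and orbifolds are connected and of positive dimension. It is not known whether their theorem extends to compact orbifolds. Guruprasad and Haefliger extended it to nondevelopable orbifolds, and to those whose orbifold fundamental group is finite or contains an element of infinite order \cite{GH06}. Dragomir settled the dimensions $3$, $5$ and $7$ \cite{Dr11,Dr15}, and Lange and Zwickler settled all odd dimensions \cite{LZ19}.

In even dimensions these methods lead to a problem of Burnside type. A counterexample would be a quotient of a contractible manifold by an infinite, finitely presented group of finite exponent \cite{Dr11,LZ19}. An infinite, finitely presented torsion group has recently been announced \cite{OAI26}, and we know of no argument that excludes such groups here. We avoid this problem by allowing a small change of the metric. Consider the set of metrics on a compact orbifold $\Orb$ that have a closed geodesic, and let $\U(\Orb)$ be its interior in the $C^0$ topology. Our main result makes no assumption on the dimension or on the group.

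\begin{thm}\label{thm:A}
Let $(\Orb,g)$ be a compact Riemannian orbifold, let $1\le p<\infty$ and let $\varepsilon>0$. There is a smooth function $f$ on $\Orb$, vanishing outside a set of volume less than $\varepsilon$, such that
\[
\|f\|_{C^1}+\|f\|_{W^{2,p}}<\varepsilon \qquad\text{and}\qquad e^{2f}g\in\U(\Orb).
\]
In particular, $\U(\Orb)$ is open and dense in the $C^{1,\alpha}$ topology for every $\alpha<1$.
\end{thm}

The last sentence follows from the first part by the Sobolev embedding theorem. The closest earlier result known to us is Rifford's closing lemma for manifolds \cite{Ri12}. It closes a geodesic near a prescribed vector by a conformal change that is small in $C^1$. We do not control the position of the geodesic, but our change is also small at the level of the curvature tensor, in any given $L^p$ norm.

The proof starts from the fact that an infinite torsion group is not hyperbolic. Hence its Dehn function is at least about quadratic, and isoperimetrically extremal loops of length $T$ have curvature at most about $1/T$. Cutting such a loop at a suitable return gives an almost geodesic periodic curve that is rarely close to its translates. A narrow well in the conformal factor then traps a closed geodesic next to it; see Section~\ref{sec:conformal}. The use of a perturbation that is minimal along a chosen orbit goes back to Ma\~n\'e \cite{Ma96}. Cutting pseudo-orbits at close returns is familiar from ergodic optimization \cite{Co16}.

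If the Dehn function is larger, the perturbation can be made small in finer topologies.

\begin{thm}\label{thm:B}
Let $\Orb$ be a compact developable orbifold with orbifold fundamental group $G$, and let $k\geq 1$ be an integer. If the Dehn function of $G$ is not $O(T^{k+4})$, then $\U(\Orb)$ is dense in the $C^k$ topology. If it is not polynomially bounded, then $\U(\Orb)$ is dense in the $C^\infty$ topology, and a $C^\infty$-generic metric on $\Orb$ has infinitely many geometrically distinct contractible closed geodesics.
\end{thm}

Here contractible means that the geodesic lifts to a closed geodesic of the universal cover. For manifolds, Gromov \cite{Gr93} and Nabutovsky \cite{Na96} found contractible closed geodesics for every metric when the word problem is unsolvable or sufficiently hard. Contreras and Mazzucchelli found infinitely many closed geodesics for generic metrics when the first Betti number is positive \cite{CM24}. Combining Theorem~\ref{thm:B} with \cite{Dr11,LZ19} gives the following restriction.

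\begin{cor}\label{cor:C}
Let $\Orb$ be a compact orbifold. Then $\U(\Orb)$ is open and dense in the $C^\infty$ topology, unless $\Orb$ is an even-dimensional quotient of a contractible manifold and its orbifold fundamental group is an infinite rational Poincar\'e duality group of finite exponent with a polynomially bounded Dehn function.
\end{cor}

These results fall short of the statement one would most like to have, namely that \emph{every} metric on a compact orbifold has a closed geodesic. We neither prove nor disprove it, and our proof of Theorem~\ref{thm:A} does not reach the $C^2$ topology. By Corollary~\ref{cor:C}, a negative answer to the next question would settle the generic problem in the $C^\infty$ topology.

\begin{qst}
Is there an infinite, finitely presented rational Poincar\'e duality group of finite exponent whose Dehn function is polynomially bounded?
\end{qst}

\section{Preliminaries}

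\subsection{Orbifolds and their geodesics}\label{sub:orb}

We write a compact developable orbifold as $\Orb=M/G$, where $M$ is a simply connected manifold and the orbifold fundamental group $G$ acts effectively, properly and cocompactly. Metrics and functions on $\Orb$ are $G$-invariant metrics and functions on $M$. A curve $c:\R\to M$ is \emph{periodic} with period $T>0$ if $c(t+T)=\gamma_0c(t)$ for some $\gamma_0\in G$ and all $t$. The closed geodesics of $\Orb$ are the projections of the nonconstant periodic geodesics of $M$. We use the following known results.

\begin{thm}\label{thm:known}
\textup{(i)} A compact Riemannian orbifold has a closed geodesic if it is not developable, or if its orbifold fundamental group is finite or has an element of infinite order \cite[Theorem~5.1.1]{GH06}.

\textup{(ii)} It has a closed geodesic if its dimension is two \cite{La18} or odd \cite[Theorem~1.1]{LZ19}.

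\textup{(iii)} A connected, noncontractible Riemannian manifold with a cocompact isometric group action has a closed geodesic \cite[Theorem~1.2]{LZ19}.
\end{thm}

Fix an invariant metric $g$ on $M$. We write $L$ for length, and $d$ both for the distance on $M$ and for the Sasaki distance on $TM$. By cocompactness $M$ has bounded geometry. Moreover, for each $R$ the number of $\gamma\in G$ with $d(x,\gamma y)\le R$ is bounded independently of $x$ and $y$. Choose $0<\ell<1/100$ such that all balls of radius $100\ell$ are strongly convex normal balls, on which the squared distance from any of their points has Hessian at least $g$. The letter $C$ denotes constants that may change from line to line. They do not depend on the parameters $\rho$ and $T$ used below.

For a closed invariant set $S\subset M$ and $0<s<\ell$ there is a smooth invariant function $\chi_{S,s}:M\to[0,1]$ with
\begin{equation}\label{eq:cutoff}
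\chi_{S,s}=0\text{ on }S,\qquad \chi_{S,s}=1\text{ where }d(\cdot,S)\geq s,\qquad |\nabla^j\chi_{S,s}|\le C_js^{-j},
\end{equation}
where $C_j$ is independent of $S$ and $s$. To obtain it, average the indicator function of $\{d(\cdot,S)\ge s/2\}$ against a normalized kernel $\psi(d(x,z)^2/s^2)$, with a bump function $\psi$ supported in $[-1/9,1/9]$.

\subsection{Filling area}\label{sub:area}

Let $X$ be a simply connected Riemannian manifold on which a discrete group $\Gamma$ acts properly, cocompactly and isometrically, and let $\ell$ be as above. All loops are Lipschitz. Let $A(c)$ be the infimum of the areas of Lipschitz discs with boundary $c$, and set $\Fill_X(T)=\sup\{A(c)\mid L(c)\le T\}$. This function is equivalent to the Dehn function of $\Gamma$ \cite{BT02}. In particular, for $D\geq1$ one of them is $O(T^D)$ if and only if the other one is. If the Dehn function is $o(T^2)$, then $\Gamma$ is hyperbolic \cite{Gr87,Ol91,Bo95}. An infinite hyperbolic group has an element of infinite order \cite[Proposition~III.$\Gamma$.2.22]{BH99}.

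Suppose two loops $c,c'$ agree outside an arc $J$ of the parameter circle and are pointwise at distance at most $s\le20\ell$. The homotopy along minimizing geodesics shows that
\begin{equation}\label{eq:area}
|A(c)-A(c')|\le Cs\,\big(L(c|_J)+L(c'|_J)\big).
\end{equation}

\begin{lem}\label{lem:extremal}
Let $D>1$ and $\Lambda\geq1$, and suppose that $\Fill_X$ is not $O(T^D)$. Then there are loops $c$ of arbitrarily large length $T$ such that $A(c)\ge\Lambda T^D$ and
\begin{equation}\label{eq:extremal}
T-L(c')\le\frac{A(c)-A(c')}{\Lambda T^{D-1}}\qquad\text{for all loops $c'$ with }L(c')\le T.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:area}, $A$ is continuous under uniform convergence of loops of bounded length. By cocompactness, the Arzel\`a--Ascoli theorem and lower semicontinuity of $L$, the function $A-\Lambda L^D$ attains a maximum on the loops of length at most $T_1$. Let $c$ be a maximizer and $T=L(c)$. The maximum tends to infinity with $T_1$, and hence so does $T$. For $L(c')\le T$ we have
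\[
A(c)-A(c')\ge\Lambda\big(T^D-L(c')^D\big)\geq\Lambda T^{D-1}\big(T-L(c')\big).\qedhere
\]
\end{proof}

\section{Closed geodesics after a small conformal change}\label{sec:conformal}

\subsection{Reduction to a fixed point set}

As in \cite{Dr15,LZ19}, we first pass to a suitable stratum.

\begin{lem}\label{lem:reduction}
Suppose that some metric on the compact orbifold $\Orb$ has no closed geodesic. Then $\Orb=M/G$ is developable, and some subgroup of $G$ has a fixed point component $N$ with the following properties.
\begin{enumerate}
\item $N$ is contractible and of dimension at least $3$.
\item The stabilizer $H$ of $N$ acts cocompactly on $N$, through an infinite torsion group $\Gamma$.
\item Let $\gamma\in G$ and $0\neq v\in TN$. If $\gamma v\in TN$, then $\gamma\in H$. If $\gamma v=\pm v$, then $\gamma$ fixes $N$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Developability follows from Theorem~\ref{thm:known}(i). Among the fixed point components of subgroups $F\le G$, including the trivial subgroup, choose one of least positive dimension and call it $N$. It is totally geodesic for every invariant metric. A compact set $Q$ with $GQ=M$ meets only finitely many translates $\gamma_iN$, since only finitely many subgroups fix a point of $Q$. The $H$-translates of the compact sets $N\cap\gamma_i^{-1}Q$ cover $N$, so $H$ acts cocompactly.

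The orbifold $N/\Gamma$ has no closed geodesic for the given metric. Theorem~\ref{thm:known} therefore gives (1) and (2).

If $\gamma v\in TN$, then $\gamma v$ is fixed by the group generated by $F$ and $\gamma F\gamma^{-1}$. This group thus has a fixed point component of positive dimension inside $N\cap\gamma N$. By minimality this component equals both $N$ and $\gamma N$, so $\gamma\in H$. If $\gamma v=v$, the same argument for the group generated by $F$ and $\gamma$ shows that $\gamma$ fixes $N$ pointwise.

Finally, suppose that $\gamma v=-v$. Then $\gamma|_N$ is an involution that fixes no nonzero tangent vector. So it is the point reflection at the foot point $x$ of $v$. A conjugate of $\gamma$ in $H$ is the reflection at a point $x'\neq x$. Their product translates a geodesic of $N$ through $x$ and $x'$, which is a contradiction.
\end{proof}

For the rest of this section we fix such an $N$ and an arbitrary invariant metric $g$. By (3), properness and cocompactness, we can decrease $\ell$ so that the following holds for all $\gamma\in G$ and all $v,w\in TN$ of norm between $1/2$ and $2$:
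\begin{equation}\label{eq:free}
d(w,\pm\gamma v)\le20\ell\ \Rightarrow\ \gamma\in H,\qquad
d(v,\pm\gamma v)\le20\ell\ \Rightarrow\ \gamma|_N=\mathrm{id}.
\end{equation}
An inequality containing $\pm$ is always meant to hold for at least one of the two signs. We also fix $0<\delta<1$, on which the constants may depend.

\subsection{Almost geodesics with few returns}

For small $\rho>0$ we call a smooth curve $c$ a \emph{$\rho$-geodesic} if $|\nabla_t\dot c|\le\rho$ and $\big||\dot c|-1\big|\le\rho$. For two $\rho$-geodesics Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
d(\dot c_1(t),\dot c_2(t))\le C\big(\rho+d(\dot c_1(t_0),\dot c_2(t_0))\big)\qquad\text{for }|t-t_0|\le1.
\end{equation}
Suppose that $c_1,c_2$ lie in $N$, are defined on an interval of length between $\ell/4$ and $\ell$, and have $\rho$-close velocities at one time. In normal coordinates of $N$ the difference $c_2-c_1$ is then $O(\rho)$ in $C^2$. With a cutoff function $\psi$, the curve $c_1+\psi\,(c_2-c_1)$ is a $C\rho$-geodesic. It passes from $c_1$ to $c_2$, and its velocity stays $C\rho$-close to both. We refer to this as \emph{interpolation}.

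For a periodic curve of period $T\geq1$ we choose an integer $m$ such that $\lambda=T/m$ lies in $[\ell/6,\ell/3]$, and we set $I_j=[j\lambda,(j+1)\lambda]$.

\begin{lem}\label{lem:returns}
For arbitrarily small $\rho>0$ there is a $C\rho$-geodesic $c:\R\to N$ with $c(t+T)=\gamma_0c(t)$, where $\gamma_0\in H$ and $1\le T\le\rho^{-1-\delta}$, that has the following property.
\begin{itemize}
\item[(F)] For all $i\in\Z$ and $\rho\le\theta\le5$ there are at most $C(\theta/\rho)^{1+\delta}$ pairs $(\gamma,j)\in G\times\{0,\dots,m-1\}$ such that $d(\dot c(t),\pm\gamma\dot c(s))\le\theta$ for some $t\in I_i$ and $s\in I_j$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: a loop of small curvature.} Choose $D$ with $1+\frac1{1+\delta}<D<2$. Since $\Gamma$ is an infinite torsion group, $\Fill_N$ is not $O(T^D)$; see Subsection~\ref{sub:area}. Take a unit speed loop in $N$ of large length $T_0$ from Lemma~\ref{lem:extremal}, with $\Lambda=1$, and set $\kappa_0=T_0^{1-D}$.

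Consider a subarc from $x$ to $y$ of length $a\le\ell$, and its chord of length $b=d(x,y)$. Parametrize both proportionally to arclength on the same interval. For $u\in[0,1]$ the function $(1-u)d(x,\cdot)^2+u\,d(y,\cdot)^2$ has Hessian at least $g$. Its minimum $u(1-u)b^2$ is attained at the point dividing the chord in the ratio $u:1-u$. At the corresponding point of the arc its value is at most $u(1-u)a^2$. So arc and chord are pointwise at distance at most $\sqrt{a(a-b)}$. Replacing the arc by the chord, we obtain $a-b\le C\kappa_0\sqrt{a-b}$ from \eqref{eq:area} and \eqref{eq:extremal}. Hence $a-b\le C\kappa_0^2$, and the chord is $C\kappa_0$-close to the arc.

Divide the loop into equal pieces of length between $\ell/4$ and $\ell/2$, and take the chords over all pairs of consecutive pieces. Consecutive chords are $C\kappa_0$-close on their common interval. Since they are geodesics, their velocities are $C\kappa_0$-close as well. Interpolation yields a closed $\kappa$-geodesic $c_0$ in $N$ of period $T_0$, with $\kappa=C\kappa_0$. By the choice of $D$ we have $\kappa^{1+\delta}T_0\to0$ as $T_0\to\infty$.

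\emph{Step 2: the best return.} Set $d_H(v,w)=\min_{\gamma\in H}d(\gamma v,w)$ and
\[
\rho(a,b)=\max\{\kappa,\ d_H(\dot c_0(a),\dot c_0(b))\}.
\]
Choose $a,b$ with $1\le b-a\le T_0$ such that $\rho(a,b)^{1+\delta}(b-a)$ is minimal. Put $\rho=\rho(a,b)$ and $T=b-a$, and shift the parameter so that $a=0$. The minimum is at most $\kappa^{1+\delta}T_0$. So for large $T_0$ the number $\rho$ is arbitrarily small and $T\le\rho^{-1-\delta}$.

Let $\theta\ge\rho$ and $v\in TN$. Suppose that $t_0<\dots<t_q$ in $[0,T]$ have gaps at least $1$ and satisfy $d_H(\dot c_0(t_i),v)\le\theta$. If $q\geq 1$, one of the gaps is at most $T/q$, and minimality gives $\rho^{1+\delta}T\le(2\theta)^{1+\delta}T/q$. Therefore
\begin{equation}\label{eq:count}
q\le(2\theta/\rho)^{1+\delta}.
\end{equation}

Choose $\gamma_0\in H$ with $d(\gamma_0\dot c_0(0),\dot c_0(T))\le\rho$. On $[T-\ell,T]$ interpolate from $c_0(t)$ to $\gamma_0c_0(t-T)$. The resulting curve on $[0,T]$ extends to a $C\rho$-geodesic $c$ with $c(t+T)=\gamma_0c(t)$. On $[0,T]$ its velocity is $C\rho$-close to that of $c_0$.

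\emph{Step 3: property} (F). Each $j$ occurs with a bounded number of elements $\gamma$, so it suffices to count the indices $j$. For $\theta\geq\ell$ the bound follows from $m\le C\rho^{-1-\delta}$. For $\theta<\ell$ we have $\gamma\in H$ by \eqref{eq:free}. Apply \eqref{eq:gronwall} to $c$ and to a shifted, possibly reversed, copy of $\gamma c$. This gives a time $s'$ within $\lambda$ of $I_j$ such that $d_H(\dot c(s'),\pm\dot c(i\lambda))\le C\theta$. By \eqref{eq:count} all such times lie, modulo $T$, in a union of at most $C(\theta/\rho)^{1+\delta}$ intervals of length $2$. This proves (F).
\end{proof}

Property (F) still allows a bounded number of branches, of either orientation, to run extremely close to $c$. We separate them with the local lemma of Erd\H os and Lov\'asz \cite{EL75}. It concerns finitely many events of probability at most $P$, each of which is mutually independent of all but at most $E\geq1$ of the others. If $4PE\le1$, then with positive probability none of them occurs.

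\begin{lem}\label{lem:separation}
There is a constant $C_1$, and for every $K\geq1$ there is an $\epsilon>0$, such that the following holds for the curves of Lemma~\ref{lem:returns} when $\rho$ is small. The curve $c$ can be replaced by a $C_1\rho$-geodesic $\tilde c$ in $N$, with the same $T$ and $\gamma_0$, which satisfies \textup{(F)} and
\begin{itemize}
\item[(S)] if $\gamma\in G$, $d(\tilde c(t),\gamma\tilde c(s))\le\epsilon\rho$ and $d(\dot{\tilde c}(t),\pm\gamma\dot{\tilde c}(s))\le K\rho$, then $\gamma\tilde c(s)\in\tilde c([t-\ell,t+\ell])$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi_i:\R\to[0,1]$, $i\in\Z$, be translates of one bump function, with $\psi_i=1$ on $I_i$ and with support in the interior of $I_{i-1}\cup I_i\cup I_{i+1}$. Let $w_0,\dots,w_{m-1}$ be parallel vector fields along $c$ that are tangent to $N$. We choose them independently and uniformly at random from the unit ball in the space of such fields. Set $w_{i+m}(t+T)=\gamma_0w_i(t)$ and
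\[
\tilde c(t)=\exp_{c(t)}\Big(\rho\sum_i\psi_i(t)w_i(t)\Big).
\]
For every choice this is a $C_1\rho$-geodesic whose velocity is $C_1\rho$-close to that of $c$, where $C_1$ does not depend on $K$. In particular, it satisfies (F) with a larger constant. In the rest of the proof the constants may depend on $K$, but not on $\epsilon$.

By periodicity it suffices to verify (S) for $t\in I_i$ and $s\in I_j$ with $0\le i,j<m$. By \eqref{eq:free} only elements $\gamma\in H$ matter. Suppose first that $i$ and $j$ are at distance at most $2$ modulo $m$. Shifting $s$ by a multiple of $T$ and changing $\gamma$ accordingly, we may assume that $|s-t|\le3\lambda\le\ell$. Then $d(\dot{\tilde c}(s),\pm\gamma\dot{\tilde c}(s))\le2\ell+K\rho$. So $\gamma|_N=\mathrm{id}$ by \eqref{eq:free}, and (S) holds.

For $i$ and $j$ at distance at least $3$ modulo $m$, let $\mathcal E(i,j,\gamma)$ be the event that the two inequalities in (S) hold for some $t\in I_i$ and $s\in I_j$. By (F) for $c$, each index occurs in at most $C$ nonempty events. The event $\mathcal E(i,j,\gamma)$ depends only on the fields with indices $i-1,i,i+1,j-1,j,j+1$ modulo $m$. So each event is mutually independent of all but at most $C$ others.

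To estimate its probability, fix all fields except $w_i$. This fixes the arc $\sigma=\gamma\tilde c(I_{j-1}\cup I_j\cup I_{j+1})\subset N$. Let $\epsilon<\ell/6$, and choose an $\epsilon$-dense set of at most $C/\epsilon$ times in $I_i$. If the event occurs, the two curves have relative velocity $O(\rho)$ by \eqref{eq:gronwall}. Hence $d(\tilde c(t'),\sigma)\le C\epsilon\rho$ for one of the chosen times $t'$.

Put $\nu=\dim N$. For fixed $t'$, the point $\tilde c(t')$ is distributed in a ball of radius $3\rho$ in $N$, with density at most $C\rho^{-\nu}$. The $C\epsilon\rho$-neighborhood of $\sigma$ meets this ball in volume at most $C\rho(\epsilon\rho)^{\nu-1}$. Summing over $t'$, we see that the event has probability at most $C\epsilon^{\nu-2}\le C\epsilon$. For small $\epsilon$ the local lemma provides a choice for which none of the events occurs.
\end{proof}

We can now show that our curve is isolated from its translates for most of the time.

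\begin{lem}\label{lem:isolated}
For arbitrarily small $\rho>0$ there is a periodic unit speed curve $c$ in $N$, with period $\frac12\le T\le2\rho^{-1-\delta}$ and $|\nabla_t\dot c|\le C\rho$, that has the following property. Let $S=Gc(\R)$ and $r=\rho^{1+4\delta}$. There is a $T$-periodic, locally finite union of intervals $B\subset\R$ such that
\begin{enumerate}
\item $B$ meets every interval of length $1$ in measure at most $C\rho^{3\delta}$, and
\item $d(\exp_{c(t)}y,S)=|y|$ for all $t\notin B$ and $y\in T_{c(t)}N$ with $y\perp\dot c(t)$ and $|y|\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the curve of Lemma~\ref{lem:separation}, for a constant $K$ to be chosen in terms of $C_1$. We may reparametrize by arclength at the end, since this only changes constants. Call $t$ \emph{blocked} if the closed ball of radius $2r$ about $c(t)$ contains a point of $S$ outside $c([t-\ell,t+\ell])$. If $t$ is not blocked, then (2) holds. Indeed, the squared distance from $\exp_{c(t)}y$ is convex along $c|_{[t-\ell,t+\ell]}$ and critical at $t$.

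Let $t_0\in I_i$ be blocked. Then there are an arc $\sigma=\gamma c|_{I_j}$ with $0\le j<m$ and a time $s_0\in I_j$ such that $d(c(t_0),\sigma(s_0))\le2r$ and $\sigma(s_0)\notin c([t_0-\ell,t_0+\ell])$. Since $2r\le\epsilon\rho$ for small $\rho$, property (S) gives
\[
\theta:=\min_\pm d(\dot c(t_0),\pm\dot\sigma(s_0))>K\rho .
\]
Note also that $\theta\le 3$. Suppose that $d(c(t),\sigma(s))\le2r$ for some other $t\in I_i$ and $s\in I_j$. Put $a=t-t_0$, $b=s-s_0$ and $v=\dot c(t_0)$, and let $w$ be the parallel translate of $\dot\sigma(s_0)$ to $c(t_0)$. We have $\exp^{-1}_{c(t_0)}c(t)=av+O(\rho|a|)$, and similarly for $\sigma$. Since $\exp^{-1}$ is Lipschitz in both arguments,
\[
|av-bw|\le C(r+\rho|a|+\rho|b|).
\]
Comparing norms gives $\big||a|-|b|\big|\le C(r+\rho|a|)$, and hence $|a|\,\theta\le C_2(r+\rho|a|)$. Here $C_2$ depends only on $C_1$ and the geometry. With $K=\max\{1,2C_2\}$ we conclude that $|a|\le2C_2r/\theta$.

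So the times in $I_i$ that are blocked by $\sigma$ lie in one interval of length $Cr/\theta$. By (F), at most $C2^{l(1+\delta)}$ arcs have $2^l\rho<\theta\le2^{l+1}\rho$. The intervals therefore have total length at most
\[
C\sum_{l\geq0,\ 2^l\rho\le3}2^{l(1+\delta)}\frac{r}{2^l\rho}\le Cr\rho^{-1-\delta}=C\rho^{3\delta}.
\]
Let $B$ be the union of these intervals for $0\le i<m$, extended periodically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

If every metric on $\Orb$ has a closed geodesic, take $f=0$. Otherwise we are in the situation above. Choose $\delta<1/(5p)$, take $c$, $S$, $r$ and $B$ from Lemma~\ref{lem:isolated}, and set
\[
h=\rho^{2+3\delta},\qquad r_1=r/20,\qquad \phi=h\chi_{S,r_1},\qquad f=\phi-h .
\]

\emph{The size of $f$.} Let $n=\dim\Orb\geq3$. The function $f$ vanishes outside the $r_1$-neighborhood of $S$. The image of this neighborhood in $\Orb$ has volume at most $CTr^{n-1}\le C\rho$. By \eqref{eq:cutoff},
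\[
\|f\|_{C^1}\le Ch/r=C\rho^{1-\delta},\qquad \|f\|_{W^{2,p}}\le Chr^{-2}\rho^{1/p}=C\rho^{1/p-5\delta}.
\]
All three quantities tend to zero with $\rho$. Since $e^{2f}g$ is a constant multiple of $e^{2\phi}g$, it remains to show that $e^{2\phi}g\in\U(\Orb)$ for small $\rho$.

\emph{The tube.} Choose an orthonormal frame $e_1,\dots,e_{\nu-1}$ of the normal bundle of $c$ in $N$ that is parallel for the normal connection. Define
\[
\Phi:U=\{(t,y)\in\R\times\R^{\nu-1}\mid|y|\le r\}\to N,\qquad\Phi(t,y)=\exp_{c(t)}\sum_ay_ae_a(t).
\]
The element $\gamma_0$ is covered by a map $\Theta(t,y)=(t+T,Ry)$ with $R$ orthogonal. We have $|\nabla_te_a|\le C\rho$. So the usual Jacobi field estimate shows that $d\Phi$ changes Euclidean norms by a factor $1+O(\rho r+r^2)=1+o(h)$.

Equip $U$ with the metric $\Phi^*(e^{2\phi}g)$. For small $\rho$, the ratio of the norm of a tangent vector to its Euclidean norm lies between $1-h/2$ and $1+2h$. By Lemma~\ref{lem:isolated}(2) it is at least $1+h/2$ at points with $t\notin B$ and $|y|\geq r_1$. Along the core $\{y=0\}$, length equals $t$-length.

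Define $\omega(t)=1+h/4$ for $t\notin B$ and $\omega(t)=1-h$ for $t\in B$. Then $(\omega^2+h/4)^{1/2}$ is at most $1+h/2$ in the first case and at most $1-h/2$ in the second. By the Cauchy--Schwarz inequality, a path in $\{|y|\ge r_1\}$ has length at least
\[
\int\Big(\omega(t)|\dot t|+\tfrac12\sqrt h\,|\dot y|\Big).
\]
Let $\tau\geq0$ be the difference between the $t$-coordinates of its endpoints, and let $V=\int|\dot y|$. By Lemma~\ref{lem:isolated}(1) its length is then at least
\begin{equation}\label{eq:calibration}
\tau+\tfrac14h\tau-Ch\rho^{3\delta}(\tau+1)+\tfrac12\sqrt h\,V .
\end{equation}

\emph{Shortest loops avoid the boundary.} In the compact manifold with boundary $U/\langle\Theta\rangle$, let $\sigma$ be a shortest loop in the free homotopy class of the core. Its length is at most $T$. Suppose that it meets $\{|y|=r\}$.

If $\sigma$ stays in $\{|y|\geq r_1\}$, we apply \eqref{eq:calibration} to a lift of one period, with $\tau=T\geq1/2$. For small $\rho$ this gives a length greater than $T$, which is impossible. So $\sigma$ has a subarc in $\{|y|\ge r_1\}$ that reaches $\{|y|=r\}$ and has both endpoints in $\{|y|=r_1\}$. Lift this subarc to $U$. It has $V\geq38r_1$. Put $\tau_0=r_1/\sqrt h$.

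Suppose that $\tau\geq2\tau_0$. Since $h\rho^{3\delta}=o(r\sqrt h)$, the subarc has length at least $\tau+10r_1\sqrt h$ by \eqref{eq:calibration}. Join its endpoints instead by a straight segment to the core of $t$-length $\tau_0$, a piece of the core, and a second such segment. Each of the two segments has length at most
\[
(1+2h)\sqrt{\tau_0^2+r_1^2}\le\tau_0(1+3h)=\tau_0+3r_1\sqrt h.
\]
The new path thus has length at most $\tau+6r_1\sqrt h$, and is shorter.

Suppose that $\tau<2\tau_0$. The squared length of the subarc is at least $(1-h)^2(\tau^2+38^2r_1^2)$. That of the straight segment between its endpoints is at most $(1+2h)^2(\tau^2+4r_1^2)$. Since $h\tau^2<4r_1^2$, the segment is shorter.

As $U$ is simply connected, both replacements preserve the homotopy class of $\sigma$. This contradiction shows that no shortest loop meets the boundary.

\emph{Conclusion.} By the Arzel\`a--Ascoli theorem, the infimum of the lengths of the loops in this class that meet the boundary is attained. It is therefore strictly larger than the minimum over the whole class. This strict inequality persists for every invariant metric $g'$ that is sufficiently $C^0$-close to $e^{2\phi}g$. A shortest loop for $\Phi^*g'$ then lies in the interior, so it is a closed geodesic. Its lift is mapped by $\Phi$ to a nonconstant periodic geodesic of $N$. Since $N$ is totally geodesic for $g'$, this is a closed geodesic of $(\Orb,g')$. Hence $e^{2\phi}g\in\U(\Orb)$. \qed

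\section{Closed geodesics and the Dehn function}

\subsection{Thin neighborhoods of loops}

In this section $\Orb=M/G$ is any compact developable Riemannian orbifold. We first show that a thin neighborhood of the translates of a loop maps to a graph with bounded displacement, so that homotopies inside it have little effect on the filling area. Slicing by spheres is a standard way to construct such maps; compare \cite{Pa20}.

\begin{lem}\label{lem:thin}
There are constants $\epsilon_0>0$ and $C_0$ with the following property. Let $c$ be a loop in $M$ of length $T\ge1$, let $S$ be the union of its $G$-translates, and set $\epsilon=\epsilon_0/T$. Let $c'$ be a loop of length at most $2T$ that is homotopic to a translate of $c$ inside $W'=\{d(\cdot,S)<3\epsilon\}$. Then $|A(c')-A(c)|\le C_0T^2$.
\end{lem}

\begin{proof}
We take $\epsilon_0\le\ell/10$. Let $Z$ be the $G$-orbit of an $\epsilon$-dense set of at most $2T/\epsilon$ points on $c$. Every point of $W'$ is within $4\epsilon$ of $Z$, and every ball of radius $4\ell$ contains at most $CT/\epsilon$ points of $Z$. Let $p_1,p_2,\dots$ be a maximal $\ell$-separated subset of $M$. For $R\in[2\ell,3\ell]$ put
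\[
Z_j(R)=\{z\in Z\mid|d(z,p_j)-R|\le5\epsilon\}.
\]
The integral of $\#Z_j(R)$ over $R$ is at most $CT$. So there is a constant $C'$ such that $\#Z_j(R)\le C'T$ for a set of radii of measure at least $\ell/2$.

We choose radii $R_j$ from these sets inductively, so that the sets $Z_j(R_j)$ are pairwise disjoint. At step $j$ only a bounded number of earlier sets can meet $Z_j(R)$. Together they exclude a set of radii of measure at most $CT\epsilon=C\epsilon_0$. This is less than $\ell/2$ if $\epsilon_0$ is small, so the choice is possible.

Let $\chi_j$ equal $1$ where $d(\cdot,p_j)\le R_j$ and $0$ where $d(\cdot,p_j)\geq R_j+\epsilon$, and let it be affine in the distance in between. At a point $x\in W'$ at most one $\chi_j$ lies strictly between $0$ and $1$. Indeed, for each such $j$ every point of $Z$ within $4\epsilon$ of $x$ belongs to $Z_j(R_j)$. The functions $\psi_j=\chi_j\prod_{i<j}(1-\chi_i)$ therefore form a $C/\epsilon$-Lipschitz partition of unity, and at most two of them are nonzero at any point of $W'$.

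Viewed as barycentric coordinates, they define a map from $W'$ to the graph with vertices $j$ and with edges $ij$ for $d(p_i,p_j)\le8\ell$. Map this graph to $M$ by sending the edges to the minimizing geodesics between the points $p_j$. The composition $P:W'\to M$ moves points by at most $12\ell$, and it increases the lengths of curves by a factor of at most $C/\epsilon$. By \eqref{eq:area}, every loop $c''$ in $W'$ of length at most $2T$ satisfies $|A(c'')-A(Pc'')|\le CT/\epsilon$.

If $c'$ is homotopic to $\gamma c$ in $W'$, then their images in the graph are homotopic, and the homotopy can be taken Lipschitz. Its image in $M$ has area zero. Thus $A(Pc')=A(P\gamma c)$. Since $A(\gamma c)=A(c)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Fix an invariant metric $g$ and a small $\eta>0$. Put $D=k+4$, and choose $\Lambda\geq1$ with $C_0/\Lambda\le\frac12\eta\epsilon_0^{k+1}$. Lemma~\ref{lem:extremal} gives a loop $c$ in $M$ of arbitrarily large length $T$. With $S$, $\epsilon$ and $W'$ as in Lemma~\ref{lem:thin}, set
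\[
h=\eta\epsilon^k,\qquad\phi=h\chi_{S,\epsilon},\qquad W=\{d(\cdot,S)\le2\epsilon\}.
\]
By \eqref{eq:cutoff} we have $\|\phi\|_{C^k}\le C\eta$. Write $L_\phi$ for the length with respect to $e^{2\phi}g$. Then $L_\phi\geq L$ and $L_\phi(c)=T$.

Let $\mathcal K$ be the set of loops in $W$ that are homotopic in $W'$ to a translate of $c$. It is $G$-invariant, and it contains every loop that is a uniform limit of its elements. Let $c'\in\mathcal K$ have $L(c')\le2T$. Lemma~\ref{lem:thin} and \eqref{eq:extremal} give
\begin{equation}\label{eq:lower}
A(c')\geq\Lambda T^D-C_0T^2,\qquad L(c')\ge T-\frac{C_0}{\Lambda}T^{-k-1}\geq T-\tfrac12h\epsilon .
\end{equation}
If $c'$ meets $\{d(\cdot,S)=2\epsilon\}$, then it has a subarc of length $\epsilon$ on which $\phi=h$. In that case
\[
L_\phi(c')\geq L(c')+h\epsilon\ge L_\phi(c)+\tfrac12h\epsilon .
\]

Now let $g'$ be an invariant metric that is sufficiently $C^0$-close to $e^{2\phi}g$. By cocompactness and the Arzel\`a--Ascoli theorem, the $g'$-length attains its minimum on $\mathcal K$ at some loop $c'$. This loop has $L(c')\le2T$. By the last inequality it lies in the open set $\{d(\cdot,S)<2\epsilon\}$. So it is locally minimizing, and it is nonconstant by \eqref{eq:lower}. Hence it is a closed geodesic of $(M,g')$, and $e^{2\phi}g\in\U(\Orb)$. Since $\eta$ is arbitrary, $\U(\Orb)$ is dense in the $C^k$ topology.

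Suppose now that the Dehn function is not polynomially bounded. Then the argument applies for every $k$, which gives density in the $C^\infty$ topology. By \eqref{eq:lower} the ratio of the filling area of $c'$ to its length, measured with $g'$, is as large as we like. So for every $q$ there is a $C^\infty$-open and dense set of metrics for which $M$ contains a closed geodesic with ratio greater than $q$. The intersection of these sets over $q=1,2,\dots$ is residual.

Suppose that a metric in this intersection has only finitely many geometrically distinct contractible closed geodesics. Then, up to translation and reparametrization, every closed geodesic of $M$ is an iterate of one of finitely many loops. The $j$-th iterate of a loop has $j$ times its length and at most $j$ times its filling area. So the ratios would be bounded, which is a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:C}}

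The set $\U(\Orb)$ is open by definition. If it is not dense in the $C^\infty$ topology, then some metric on $\Orb$ has no closed geodesic. By \cite[Corollary~1.3]{LZ19}, the orbifold is then even-dimensional and developable, its universal cover is contractible, and its orbifold fundamental group $G$ is a rational Poincar\'e duality group. This group is infinite by Theorem~\ref{thm:known}(i), and it has finite exponent by \cite[Property~5.4]{Dr11}. Its Dehn function is polynomially bounded by Theorem~\ref{thm:B}. \qed

\end{document}
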